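\documentclass[english]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\PN}{{\mathbb P}}
\newcommand{\KQ}{{\mathbb Q}}
\newcommand{\KZ}{{\mathbb Z}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{On the Picard number of almost Fano $n$-folds with pseudo-index $>n-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14E30, 14J40}
\maketitle

\section{Introduction}

\noindent Let $X$ be a normal complex projective variety of dimension $n$. We call $X$ \emph{almost Fano} if $-K_X$ is $\KQ$-Cartier, nef and big. We do not require $X$ to be Gorenstein. If $X$ is log terminal, the multiples of $-K_X$ define a crepant birational morphism
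\[\psi\colon X\lra Y\]
onto a Fano variety, the \emph{anticanonical model} of $X$. Such an $X$ is rationally connected (see \cite{HM}), and it is a Mori dream space if it is $\KQ$-factorial \cite{BCHM}. Its \emph{pseudo-index} is the rational number
\[\iota_X:=\min\{-K_X.C\mid C\subset X\text{ a rational curve with }-K_X.C>0\}.\]

Casagrande, Jahnke and Radloff \cite{CJR} proved that a Gorenstein almost Fano threefold with canonical singularities and $\iota_X>1$ has Picard number $\rho(X)\le10$, and that $\rho(X)\le3$ if it is Fano. They also described the cases of equality.

In higher dimension, the closest results concern Gorenstein varieties for which $-K_X$ is divisible by $n-1$ in $\Pic(X)$. Following Fujita's work on del Pezzo varieties \cite{Fu}, these were classified by Jahnke and Peternell when $X$ is smooth \cite{JP}, and by Kuznetsov and Prokhorov when $Y$ is terminal \cite{KP}. For smooth Fano varieties, the role of the pseudo-index is well understood. Watanabe \cite{Wa} classified those with $n\ge4$, $\iota_X\ge n-2$ and $\rho(X)>1$, and the generalized Mukai conjecture is proved in the preprint \cite{OAI}. These two results need $-K_X$ to be ample.

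\vspace{0.2cm}

\noindent{\sc Bounding the Picard number.}
We show that the theorem of \cite{CJR} holds in every dimension, with the same constants, and without the Gorenstein hypothesis.

\begin{theorem}\label{main}
Let $X$ be an almost Fano variety of dimension $n\ge3$ with canonical singularities, and suppose that $\iota_X>n-2$.

Then $\rho(X)\le10$. The value $10$ is attained exactly when $X$ is smooth and is connected by flops to
\[\PN\bigl(\sO_S^{\oplus(n-2)}\oplus\sO_S(-K_S)\bigr),\]
where $S$ is a smooth almost Fano surface with $K_S^2=1$.

If $-K_X$ is ample, then either $\rho(X)\le2$ or $X\simeq\PN_1\times\PN_1\times\PN_1$.
\end{theorem}

The range of $\iota_X$ is optimal: for every $n\ge3$ there is a smooth almost Fano $n$-fold with $\iota_X=n-2$ and $\rho(X)\ge35$ (Example~\ref{ex}). We do not know whether $\rho(X)$ is always bounded by a function of $n-\iota_X$ alone.

\vspace{0.2cm}

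\noindent{\sc Extremal contractions.}
By an \emph{elementary contraction} we mean the contraction of a $K_X$-negative extremal ray. Its \emph{length} is the least anticanonical degree of a contracted rational curve. The proof in \cite{CJR} rests on Cutkosky's list of elementary contractions and on Prokhorov's bound $(-K_X)^3\le72$. Both concern Gorenstein threefolds. We replace the first by the following result.

\begin{theorem}\label{contr}
Let $X$ be a $\KQ$-factorial terminal projective variety of dimension $n\ge3$, and let $\phi\colon X\to Z$ be an elementary contraction of length $>n-2$. Then one of the following holds:
\begin{enumerate}
\item $\dim Z\le1$;
\item $Z$ is a smooth surface and $\phi$ is a $\PN_{n-2}$-bundle;
\item $\phi$ is the weighted blowup of a smooth point with weights $(1,1,b,\dots,b)$, for some $b\ge1$.
\end{enumerate}
\end{theorem}

For smooth $X$ this follows from \cite{AO} and \cite{HN}. Andreatta and Tasin \cite{AT} obtained the same weighted blowups assuming that $K_X+(n-2)H$ is negative on the ray for some ample Cartier divisor $H$. The main new ingredient in our proof is a characterization of projective space, Proposition~\ref{key}.

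In place of Prokhorov's bound we use integrality properties of the form $D.D'.(-K_X)^{n-2}$. For del Pezzo varieties this form is the main tool of \cite{KP}. The reduction by blowdowns and flops follows the plan of \cite{CJR}.

\vspace{0.2cm}

\noindent{\sc The log terminal case.}
Theorem~\ref{main} fails for log terminal singularities, but its bound survives in a smaller range.

\begin{proposition}\label{klt}
Let $n\ge3$.
\begin{enumerate}
\item A log terminal almost Fano $n$-fold $X$ with $\iota_X\ge n-1$ is either canonical or isomorphic to $\PN(1,1,b,\dots,b)$ with $b\ge3$. In particular $\rho(X)\le10$.
\item The Picard numbers of log terminal almost Fano $n$-folds with $\iota_X>n-2$ are unbounded.
\end{enumerate}
\end{proposition}

We have not determined how far the constant $n-1$ in (1) can be lowered.

Throughout, Weil divisors have integer coefficients, $\PN(\sE)$ parametrizes quotients, and a $\PN_k$-bundle is a smooth projective morphism with fibers $\PN_k$. We often use that terminal varieties are smooth in codimension two.

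\section{Fano varieties with high pseudo-index}

\noindent For an ample $\KQ$-Cartier $\KQ$-divisor $L$, let $\iota(L)$ be the least $L$-degree of a rational curve. We need three known results.

\begin{theorem}[\cite{JLR}; see also {\cite[\S2]{FJLR}}]\label{length}
Let $\phi$ be an elementary contraction of a terminal projective variety, and $F$ a positive dimensional component of a fiber. Then the length of $\phi$ is at most $\dim F+1$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 1.2]{FJLR}}]\label{fjlr}
A terminal projective variety of dimension $N$ with an elementary contraction of length $>N$ is $\PN_N$.
\end{theorem}

\begin{theorem}[{\cite[Main Theorem 0.1]{CMS}}]\label{cms}
Suppose that a normal projective variety $V$ carries a closed, irreducible, maximal and unsplit family of rational curves joining two general points. Then $V$ is a projective space and the curves are its lines.
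\end{theorem}

The last theorem applies whenever two general points are joined by a rational curve of $L$-degree $<2\iota(L)$, since such curves cannot split.

The proof of the next proposition uses Mori's reduction to positive characteristic. It also uses the idea, taken from \cite{JLR} and \cite{FJLR}, of breaking off many rational curves and comparing degrees with dimensions. The additional step is to break repeatedly at one point of the source curve, until the image of that point leaves the singular locus.

\begin{proposition}\label{key}
Let $V$ be a $\KQ$-factorial terminal Fano variety of dimension $N$ with $\rho(V)=1$, and let $A$ be an ample Weil divisor. If $-(K_V+A).C>N-1$ for every rational curve $C$, then $V\simeq\PN_N$.
\end{proposition}

\begin{proof}
If $N\le2$ then $V$ is smooth and the claim is clear, so let $N\ge3$. Degrees are taken with respect to $-K_V$. Let $\Gamma$ be a sum of $k\ge1$ rational curves, not necessarily distinct. Then $\deg\Gamma>k(N-1)$, so $\deg\Gamma\le N+1$ forces $k=1$. Since $A.\Gamma>0$, we also have
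\begin{equation}\label{int}
\deg\Gamma\ge k(N-1)+2\qquad\text{if $K_V.\Gamma$ and $A.\Gamma$ are integers.}
\end{equation}
Note that $A.\Gamma$ is determined by $\deg\Gamma$. We shall prove:
\begin{itemize}
\item[$(*)$] \emph{some smooth point $y\in V$ is joined to every other point by a rational curve of degree $\le N+1$.}
\end{itemize}

This suffices. Indeed, take an irreducible family of such curves through $y$ which sweeps out $V$. It has dimension at least $N-1$. By bend and break, only finitely many members pass through a given point $x\ne y$. As $\dim\Sing V\le N-3$, a general member lies in $V_\reg$. It is very free, because its deformations through $y$ dominate $V$. Now Theorem~\ref{cms} applies.

Embed $V\subset\PN_r$ by a divisor $H\sim-mK_V$. Spread out $V$, $H$, $A$ and a linear equivalence between multiples of $A$ and $H$ over a finitely generated $\KZ$-algebra. Our hypothesis only excludes rational curves of bounded degree. It therefore holds on the geometric fibers over a dense open set, as do normality and the bound on $\dim\Sing V$. Since $(*)$ is a constructible condition, it is enough to deduce it from these properties over an algebraically closed field of positive characteristic.

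\vspace{0.2cm}

1.) \emph{A large family.} Take a smooth complete intersection curve in $V_\reg$, of genus $g$. Composing with powers of Frobenius gives maps $f\colon C\to V_\reg$ from curves of genus $g$, of arbitrarily large degree $d$. They move in families of dimension at least $d+N(1-g)$. Fixing $\sL=f^*\sO(H)$ imposes at most $g$ conditions. Taking a closure, we get an irreducible projective variety
\[Q_0\subset\bigl(H^0(C,\sL)^{\oplus(r+1)}\setminus0\bigr)/\text{scalars},\qquad\dim Q_0\ge d+N-(N+1)g,\]
whose general point is a tuple without common zeros which maps $C$ into $V_\reg$.

After removing common zeros, every $s\in Q_0$ defines a morphism $f_s\colon C\to V$. For $p\in C$, let $o_p(s)$ be the vanishing order of $s$ at $p$, divided by $m$. Then $\sum_po_p(s)\le d$. For an irreducible closed subset $Q\subset Q_0$, let $o_p(Q)$ be the minimal, hence generic, value of $o_p$ on $Q$.

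\vspace{0.2cm}

2.) \emph{Degenerations.} Let $t\mapsto s(t)$ be a morphism from a smooth pointed curve $(T,0)$ to $Q_0$. After a finite base change and shrinking $T$, the fixed divisor $B$ of $s$ on $C\times T$ is a sum of sections. Moreover, the map $C\times T\dasharrow V$ is resolved by a morphism $h\colon S\to V$, where $S$ is obtained by blowing up points over $t=0$. Write the fiber of $S$ over $0$ as $S_0=C+\sum_p\Gamma_p$, with $\Gamma_p$ lying over $(p,0)$. Then $h|_C=f_{s(0)}$, and
\begin{equation}\label{order}
o_p(s(0))=\tfrac1m\operatorname{mult}_p(B|_{C\times0})+\deg h_*\Gamma_p.
\end{equation}
To see this, write $h^*H=\sL-B-\sum\Phi_p$, with $\Phi_p$ exceptional over $(p,0)$. The residual tuple vanishes at $p\in C\times0$ to order $\Phi_p.C=-\Phi_p.\Gamma_p=h^*H.\Gamma_p$.

We draw two consequences.

(a) \emph{For $s\in Q_0$, the number $o_p(s)$ is the degree of a possibly empty sum $\Gamma$ of rational curves. If $f_s(p)\in V_\reg$, then $K_V.\Gamma$ and $A.\Gamma$ are integers.}

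Choose $T$ with $s(0)=s$, such that for $t\ne0$ the tuple $s(t)$ has no common zeros and maps $C$ into $V_\reg$. Then $B=0$, and we take $\Gamma=h_*\Gamma_p$. Suppose that $f_s(p)\in V_\reg$. Let $D$ be a Weil divisor linearly equivalent to $K_V$ or $A$ whose support does not contain $h(S)$. The fractional part of $h^*D$ is supported on components $\Theta\ne C$ of $S_0$ with $h(\Theta)\subset\Sing V$. If such a $\Theta$ lies in $\Gamma_p$, then it misses $C$, so $\Theta.\Gamma_p=\Theta.S_0=0$. Otherwise it misses $\Gamma_p$. Hence $h^*D.\Gamma_p\in\KZ$.

(b) \emph{If $s\in Q$ and $o_p(s)>o_p(Q)$, then $o_p(s)-o_p(Q)$ is the degree of a nonempty sum of rational curves.}

Choose $T\to Q$ with $s(0)=s$ and $o_p(s(t))=o_p(Q)$ for $t\ne0$. In \eqref{order}, the section $p\times T$ contributes $o_p(Q)$. Every other component of $B$ through $(p,0)$ contributes a number $o_{p'}(s(t))$, with $t$ general. Now apply (a).

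\vspace{0.2cm}

3.) \emph{Imposing a zero.} Suppose that $\dim Q\ge N+1$. For $s\in Q$, let $c(s)$ be the vector of Taylor coefficients of $s$ of order $m\,o_p(Q)$ at $p$. It is linear in $s$ and vanishes exactly on
\[Q_p=\{s\in Q\mid o_p(s)>o_p(Q)\}.\]
Outside $Q_p$ it represents the point $f_s(p)$. Let $e$ be the dimension of the closure of the set of these points, and choose $e+1$ linear forms without common zero on this closure. Composed with $c$, they cut out $Q_p$. Thus $Q_p$ is nonempty, and its components have codimension between $1$ and $e+1$ in $Q$.

A \emph{step} at $p$ replaces $Q$ by a component $Q'$ of $Q_p$. Its \emph{cost} is $\dim Q-\dim Q'$, and its \emph{gain} is $o_p(Q')-o_p(Q)$. The cost is at most $N+1$. It is at most $N-2$ if $f_s(p)\in\Sing V$ for general $s\in Q$.

A \emph{round} consists of choosing $p$ with $o_p(Q)=0$ and making steps at $p$, at least one, until $f_s(p)\in V_\reg$ for the general member $s$. A round of $k$ steps has total cost at most $k(N-2)+3$. By (a), (b) and \eqref{int}, its total gain is an integer $\ge k(N-1)+2$. So the gain exceeds the cost by at least $k/2$, unless $k=1$ and both equal $N+1$.

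This exceptional case gives $(*)$. Indeed, let $s\in Q'$ be general, so that $y=f_s(p)$ is a smooth point. Let $\tilde Q\subset Q\times V$ be the closure of the graph of $c$. The preimage of $Q_p$ in $\tilde Q$ is the support of a Cartier divisor. Its fiber over $s$ thus has dimension at least $\dim Q-1-\dim Q'=N$, so it is all of $V$. For each $x\ne y$ we can therefore choose $T\to Q$ with $s(0)=s$, with $o_p(s(t))=0$ for $t\ne0$, and with $f_{s(t)}(p)$ tending to $x$. Then $h(\Gamma_p)$ is connected and contains $x$ and $y$. By \eqref{order} it has degree at most $N+1$, so it is a single rational curve.

\vspace{0.2cm}

4.) \emph{Counting.} Assume that $(*)$ fails. Starting from $Q_0$, perform rounds and stop as soon as $\dim Q\le N$. The last round may be incomplete; if it has $k$ steps, its gain minus its cost is at least $k-3$. Let $M$ be the total number of steps. The total gain is at most $d$, and the total cost is at least $d-(N+1)g$. Hence
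\[M/2-3\le(N+1)g\qquad\text{and}\qquad d-(N+1)g\le(N+1)M.\]
This bounds $d$ in terms of $N$ and $g$, a contradiction.
\end{proof}

\section{Extremal contractions of length $>n-2$}

\noindent Let $V$ be a normal projective variety. Running a relative minimal model program on a resolution \cite{BCHM} gives a \emph{terminal model} $\mu\colon V'\to V$. Here $V'$ is projective, $\KQ$-factorial and terminal, and $K_{V'}$ is $\mu$-nef.

\begin{lemma}\label{ray}
Let $N=\dim V$, and let $L$ be an ample $\KQ$-Cartier $\KQ$-divisor with $(K_V+L).L^{N-1}\le0$. If $\iota(L)>c>0$, then $V'$ has an elementary contraction of length $>c$. In particular, if $\iota(L)>N$ then $V\simeq\PN_N$.
\end{lemma}

\begin{proof}
Choose $0<t<1$ with $t\,\iota(L)>c$. We have $(K_{V'}+t\mu^*L).(\mu^*L)^{N-1}<0$, so $K_{V'}+t\mu^*L$ is negative on some $K_{V'}$-negative extremal ray. No curve in this ray is contracted by $\mu$, so its length exceeds $t\,\iota(L)$. The last claim follows from Theorem~\ref{fjlr}.
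\end{proof}

In the next two lemmas, $X$ is a $\KQ$-factorial terminal projective variety of dimension $n\ge2$, and $\phi\colon X\to Z$ is an elementary contraction of length $\ell$.

\begin{lemma}\label{birat}
If $\phi$ is birational and $\ell>n-2$, then $\phi$ contracts a divisor to a point and $\ell\le n-1$.
\end{lemma}

\begin{proof}
Let $k$ be the maximal dimension of a fiber. It suffices to show that $\ell\le k$, so assume $\ell>k$. By Theorem~\ref{length}, all positive dimensional components of fibers have dimension at least $n-2$. So either the exceptional locus is a divisor contracted to a point, or all these components have dimension $k=n-2$.

In both cases we can choose a $k$-dimensional component $F$ of a general fiber of a component of the exceptional locus over its image. Let $\nu\colon\tilde F\to F$ be the normalization, and put $L=-\nu^*K_X$. Kawamata's inequality \cite[Lemma and proof of Theorem 1]{Ka} says that
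\[K_{\tilde F}.L^{k-1}\le\nu^*K_X.L^{k-1}.\]
Thus $\tilde F\simeq\PN_k$ by Lemma~\ref{ray}.

As $X$ is smooth at the generic point of $F$, we have $(\nu^*\omega_X)^{\vee\vee}\simeq\sO(-j)$ for some $j\in\KZ$. The cokernel of $\omega_X\to\nu_*\sO(-j)$ is supported in dimension $<k$. The functor $R^k\phi_*$ is right exact, and $R^k\phi_*\omega_X=0$ by Grauert--Riemenschneider vanishing. Hence $H^k(\PN_k,\sO(-j))=0$, that is, $j\le k$.

If $mK_X$ is Cartier, the map $\omega_X^{\otimes m}\to\sO_X(mK_X)$ induces a nonzero map $\sO(-jm)\to\nu^*\sO_X(mK_X)$. So a line in $\tilde F$ has $L$-degree at most $j\le k$, a contradiction.
\end{proof}

The following argument is adapted from \cite[\S3]{HN}.

\begin{lemma}\label{bundle}
Suppose that $\dim Z\in\{1,2\}$ and $\ell>k:=n-\dim Z\ge1$. Then $Z$ is smooth and $\phi$ is a $\PN_k$-bundle.
\end{lemma}

\begin{proof}
The general fiber is $\PN_k$ by Theorem~\ref{fjlr}. A prime divisor not dominating $Z$ is trivial on the contracted ray, so a multiple of it is a pullback. Hence $\phi$ is equidimensional. As $Z$ is normal, $\phi$ is universally open.

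Let $F$ be a fiber with its reduced structure. Any pair of points of $F$ is a limit of pairs in general fibers. The lines joining these pairs have anticanonical degree $k+1<2\ell$, so their limits are reduced and irreducible. Thus $F$ is irreducible. By Theorem~\ref{cms} its normalization is $\PN_k$, and $-K_X$ has degree $k+1$ on lines. So $(-K_X)^k.F$ equals the degree of a general fiber, and the cycle-theoretic fiber has multiplicity one (see \cite[I.3]{Ko}).

A general point $x\in F$ is smooth on both $X$ and $F$. Cutting with $k$ general hyperplanes through $x$ gives a smooth analytic germ which is finite of degree one over $(Z,\phi(x))$. By normality it is a local section. Hence $Z$ is smooth and all fibers are generically reduced.

Since $X$ is Cohen--Macaulay, it follows that $\phi$ is flat with reduced fibers. By flatness $F$ has the same Hilbert polynomial as its normalization, so $F$ is normal.
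\end{proof}

\begin{proposition}\label{wps}
Let $V$ be a normal projective variety of dimension $N\ge2$. Let $A$ be an ample $\KQ$-Cartier Weil divisor, and $\Delta\ge0$ a Weil divisor such that $K_V+\Delta$ is $\KQ$-Cartier. Suppose that for some rational number $a>0$,
\[K_V+\Delta\equiv-(a+1)A\qquad\text{and}\qquad\iota(aA)>N-1.\]
Then $\Delta=0$ and $(V,A)\simeq(\PN(1,1,b,\dots,b),\sO(1))$ for some $b\ge1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{ray}, a terminal model $V'$ has an elementary contraction of length $>N-1$. It is not birational by Lemma~\ref{birat}, so by Theorem~\ref{length} its target is a point or a curve. In the first case $V'=V$, and $V\simeq\PN_N$ by Proposition~\ref{key}.

In the second case, by Lemma~\ref{bundle}, $V'$ is a $\PN_{N-1}$-bundle over a curve of some genus $g$. Let $F$ be a fiber and $l\subset F$ a line. Write
\[K_{V'}+\Delta_1+\Delta_2=\mu^*(K_V+\Delta),\]
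where $\Delta_1$ is the strict transform of $\Delta$ and $\Delta_2$ is exceptional. The negativity lemma gives $\Delta_2\ge0$. From $-K_{V'}.l=N$ and $a\mu^*A.l>N-1$ we get
\[\mu^*A.l+\Delta_1.l+\Delta_2.l<1.\]
Thus $\Delta_1\equiv eF$ with $e\ge0$. Also $0<\mu^*A.l<1$, so $\mu^*A$ is not integral, and $\mu$ must contract a divisor.

Put $h=\mu^*A/(\mu^*A.l)$, $d=h^N>0$ and $c=\Delta_2.l<1$. Since $h^{N-1}.\Delta_2=0$, we have $\Delta_2\equiv c(h-dF)$. Moreover $-K_{V'}\equiv Nh+(2-2g-d)F$. Comparing the coefficients of $F$ gives $(1-c)d=2-2g-e$, so $g=0$. A projective bundle over $\PN_1$ with a divisorial contraction is $\PN(\sO^{\oplus(N-1)}\oplus\sO(b))$. Hence $V\simeq\PN(1,1,b,\dots,b)$.

In both cases write $A\sim\sO(i)$ and $\Delta\sim\sO(j)$, with $i\ge1$ and $j\ge0$. There is a rational curve of $\sO(1)$-degree $1/b$, and $aA$ has degree $N-1+(2-i-j)/b$ on it. So $i=1$ and $j=0$.
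\end{proof}

\begin{proof}[Proof of Theorem~\ref{contr}]
If $\phi$ is of fiber type, then $\dim Z\le2$ by Theorem~\ref{length}, and we conclude by Lemma~\ref{bundle}. Otherwise, by Lemma~\ref{birat}, $\phi$ contracts a divisor $E$ to a point $p$. Write $K_X=\phi^*K_Z+aE$.

Let $\nu\colon V\to E$ be the normalization and $\Delta$ the conductor divisor. The preimage of $\Sing X$ has codimension at least two in $V$. Hence $A=-\nu^*E$ is the class of a Weil divisor, and adjunction gives $K_V+\Delta\equiv-(a+1)A$. By Proposition~\ref{wps}, $\Delta=0$ and $(V,A)\simeq(\PN(1,1,b,\dots,b),\sO(1))$.

All sheaves $\sO_X(-jE)$ are Cohen--Macaulay \cite[Corollary 5.25]{KM}, hence so are the quotients $\sO_X(-jE)/\sO_X(-(j+1)E)$. Together with $\Delta=0$, this shows that $E$ is normal and that these quotients are the sheaves $\sO_V(j)$.

Put $I_j=\phi_*\sO_X(-jE)$. By Kawamata--Viehweg vanishing, $\bigoplus_{j\ge0}I_j/I_{j+1}$ is the polynomial ring in $n$ variables of weights $1,1,b,\dots,b$. The algebra $\bigoplus I_j$ is finitely generated, so the $I_j$ define the $\mathfrak m_p$-adic topology. Lifts of the $n$ variables therefore generate $\mathfrak m_p$, and $I_j$ is generated by their monomials of weight $\ge j$. So $p$ is a smooth point, and $X=\operatorname{Proj}\bigoplus I_j$ is the weighted blowup.
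\end{proof}

\section{Almost Fano varieties with pseudo-index $>n-2$}

\noindent From now on $n\ge3$. We call $X$ \emph{admissible} if it is a $\KQ$-factorial terminal almost Fano $n$-fold with $\iota_X>n-2$. We write $L$ or $L_X$ for $-K_X$.

A \emph{model} of $X$ is a $\KQ$-factorial terminal projective variety with a crepant birational morphism to the anticanonical model $Y$ of $X$. Any two models are connected by flops \cite{BCHM}. A projective crepant birational morphism of log terminal varieties has a section over the normalization of every curve \cite[Corollary 1.10]{HM}, so it preserves the pseudo-index. In particular all models of an admissible variety are admissible.

We call a contraction $\phi\colon X\to Z$ as in Theorem~\ref{contr}(3) a \emph{blowup of weight $b$}. Put
\[\lambda_b=n-2+\tfrac1b,\qquad a_b=b\lambda_b=1+(n-2)b,\qquad v_b=b^2\lambda_b^n.\]
The exceptional divisor is $E\simeq\PN(1,1,b,\dots,b)$, with $-E|_E=\sO(1)$, and $bE$ is Cartier. We have
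\begin{equation}\label{vol}
L_X=\phi^*L_Z-a_bE,\qquad L_X^n=L_Z^n-v_b.
\end{equation}
The number $v_b$ increases with $b$, since $\frac{d}{db}\log v_b=(n-2)(2b-1)/(ba_b)$.

\begin{lemma}\label{down}
Let $X$ be admissible, and let $\phi\colon X\to Z$ be a blowup of weight $b$ with center $p$.
\begin{enumerate}
\item $Z$ is admissible.
\item If $Z^+$ is a model of $Z$, then $Z\dasharrow Z^+$ is an isomorphism near $p$, and the same weighted blowup of $Z^+$ is a model of $X$.
\item If $C\ni p$ is a rational curve with $L_Z.C\le n-1$, then $L_Z.C=\lambda_b$, and the strict transform of $C$ is $L_X$-trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
For a curve $C\ni p$ with strict transform $\tilde C$ we have
\[L_Z.C=L_X.\tilde C+k\lambda_b,\qquad k=bE.\tilde C\in\KZ_{>0}.\]
The degrees of the other curves do not change. With \eqref{vol} this gives (1). In (3) we get $L_X.\tilde C<1$, hence $L_X.\tilde C=0$. Then $k=1$, because $2\lambda_b>n-1$.

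No $L_Z$-trivial curve contains $p$. So $Z$ is isomorphic near $p$ to an open subset $U$ of its anticanonical model $Y_Z$. As $U$ is $\KQ$-factorial and terminal, $Z^+\to Y_Z$ is also an isomorphism over $U$. The weighted blowups of $Z$ and $Z^+$ both map crepantly to that of $Y_Z$, which proves (2).
\end{proof}

We call an admissible variety a \emph{scroll} if one of its models is a $\PN_{n-2}$-bundle over a smooth surface.

\begin{lemma}\label{up}
In Lemma~\ref{down}, if $Z$ is a scroll then so is $X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{down}(2) we may assume that $Z\to W$ is a $\PN_{n-2}$-bundle. Let $P$ be the fiber through $p$. By Lemma~\ref{down}(3), the strict transforms of the lines in $P$ through $p$ span an $L_X$-trivial extremal ray of the two-dimensional cone $\overline{NE}(X/W)$. The locus of this ray lies in the strict transform of $P$, so it can be flopped over $W$.

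On the flop $X^+$, the strict transform $E^+$ of $E$ is negative on the flopped ray. The other ray of $\overline{NE}(X^+/W)$ is $K_{X^+}$-negative. Suppose that its contraction is birational. By Theorem~\ref{contr} it contracts $E^+$, the only divisor lying over a point of $W$. Then $E^+$ is negative on both rays, although it misses the general fiber over $W$. This is absurd. So the contraction is of fiber type, with a target dominating $W$, and Theorem~\ref{contr}(2) holds.
\end{proof}

\begin{proposition}\label{scroll}
A scroll $X$ has $\rho(X)\le10$. If equality holds, then $X$ is smooth and has a model $\PN(\sO_S^{\oplus(n-2)}\oplus\sO_S(-K_S))$, with $S$ a smooth almost Fano surface of degree $1$.
\end{proposition}

\begin{proof}
Let $\pi\colon P\to S$ be a $\PN_{n-2}$-bundle which is a model of $X$. The image of a smooth almost Fano variety under a smooth morphism is almost Fano \cite[Theorem 1.1]{FG}. Hence $\rho(X)=11-K_S^2\le10$.

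Assume $K_S^2=1$. As $S$ is rational, $P=\PN(\sE)$ for a vector bundle $\sE$ of rank $r=n-1$. Let $\xi$ be the tautological class, so that $L_P=r\xi-\pi^*(K_S+c_1(\sE))$. Let $C\simeq\PN_1$ be a curve in $S$, and write $\sE|_C=\bigoplus\sO(e_i)$ with $e_1$ minimal. The section over $C$ given by the quotient $\sO(e_1)$ has $L_P$-degree
\begin{equation}\label{section}
re_1-(K_S+c_1(\sE)).C=-K_S.C-\textstyle\sum(e_i-e_1).
\end{equation}
If $C^2<0$, this is at most $1$, hence zero. Negative curves generate the unimodular lattice $\Pic(S)$, so $K_S+c_1(\sE)$ is divisible by $r$.

After twisting we have $c_1(\sE)=-K_S$ and $L_P=r\xi$. Thus $\sE$ is nef, and $1-c_2(\sE)=\xi^n>0$. Riemann--Roch and Serre duality give
\[h^0(\sE^\vee)+h^0(\sE(K_S))\ge\chi(\sE^\vee)=r-c_2(\sE)\ge r.\]
Two independent maps $\sO(-K_S)\to\sE$ would generate a subsheaf whose saturation has larger degree than $\sE$ on a general very ample curve. This contradicts nefness, so $h^0(\sE^\vee)\ge r-1$.

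A nonzero map $\sE\to\sO_S$ vanishes nowhere, since otherwise $\sE$ has a negative quotient on some curve. We therefore get a surjection $\sE\to\sO_S^{\oplus(r-1)}$ with kernel $\sO(-K_S)$. It splits because $H^1(S,-K_S)=0$.

It remains to see that $X$ is smooth. We have $Y=\operatorname{Proj}R[x_1,\dots,x_{n-2}]$, where $R$ is the anticanonical ring of $S$. This variety is covered by the charts $\{x_i\ne0\}\simeq\operatorname{Spec}R\times\mathbb A^{n-3}$ and by a vector bundle over $\operatorname{Proj}R$. So, locally on $Y$, the map $P\to Y$ is the product of $\mathbb A^{n-3}$ with a crepant resolution $\tilde U\to U$ of a threefold.

Now $X$ is the relative Proj over $Y$ of the section algebra of a line bundle on $P$, and $\Pic(\tilde U\times\mathbb A^{n-3})=\Pic(\tilde U)$. Hence $X$ is locally $U'\times\mathbb A^{n-3}$, where $U'$ is obtained from $\tilde U$ by flops. Threefold flops preserve smoothness \cite[Theorem 6.15]{KM}.
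\end{proof}

To treat the varieties which are not scrolls, we use the form
\[q(D,D')=D.D'.L^{n-2}.\]
Let $\Sigma$ be the intersection of $n-2$ general members of $|mL|$, with $m$ sufficiently divisible. It is a smooth surface in $X_\reg$, and it is the minimal resolution of its image in $Y$. Up to the factor $m^{n-2}$, the form $q$ is given by the intersection form of $\Sigma$. It is therefore the same on all models of $X$.

For an integer $b\ge1$, the \emph{normalization of weight $b$} is
\[\pr{D}{D'}=q(D,D')/\lambda_b^{n-2},\qquad\kappa=L/a_b.\]
Thus $\pr\kappa\kappa=L^n/v_b$.

\begin{lemma}\label{types}
Let $G$ be a prime divisor on an admissible variety, and use the normalization of weight $b$. On a suitable model one of the following holds, where $D$ denotes an arbitrary Weil divisor.
\begin{itemize}
\item[(N)] $G$ is nef.
\item[(E)] $G$ is the exceptional divisor of a blowup of some weight $c$. With $u=(\lambda_c/\lambda_b)^{n-2}$ and $r=a_c/a_b$, we have
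\[\pr GG=-u,\qquad\pr\kappa G=ru,\qquad\pr GD\in u\KZ.\]
\item[(C)] $G$ is contracted over $Y$, and $\pr\kappa G=0$. Unless $G$ lies in the kernel of $q$, we have $\pr GG<0$ and $2\pr GD/\pr GG\in\KZ$.
\end{itemize}
\end{lemma}

\begin{proof}
Run the $G$-minimal model program over $Y$. After some flops, either $G$ is nef over $Y$, or it is the exceptional divisor of an $L$-trivial extremal ray.

In the first case, if $G$ is not nef, then it is negative on a $K$-negative extremal ray. By Theorem~\ref{contr} we are in case (E). The formulas follow from \eqref{vol} and from the fact that $D|_G$ is an integral multiple of $\sO(1)=-G|_G$.

In the second case $L^{n-1}.G=0$. If $G$ is not in the kernel of $q$, then $G|_\Sigma$ is a nonempty reduced curve. Its components are $(-2)$-curves, and they all lie in the contracted ray. Let $C$ be one of them. Then $q(G,D)$ is a fixed positive multiple of $D.C$. Here $D.C\in\KZ$ and $-2\le G.C<0$, which gives (C).
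\end{proof}

\begin{lemma}\label{fiber}
Let $\phi\colon X\to Z$ be a blowup of weight $b$ between admissible varieties, and suppose that $Z$ has an elementary contraction onto a curve. Then some Weil divisor $F$ on $Z$, numerically a positive multiple of a fiber, satisfies
\[\pr FF=0,\qquad\pr\kappa F=2,\qquad\pr FD\in\KZ\ \text{ for all Weil divisors }D,\]
in the normalization of weight $b$.
\end{lemma}

\begin{proof}
The map $\phi^*$ preserves $q$, and its image is orthogonal to the exceptional divisor $E$. It sends Weil divisors to Weil divisors, because the center $p$ is a smooth point.

Let $F_0$ be the reduced fiber through $p$, which is irreducible since the contraction is elementary. Write $\phi^*F_0=G+tE$, with $G$ prime and $t\in\KZ_{>0}$. Then
\[\pr GG=-t^2,\quad\pr GE=t,\quad\pr\kappa{F_0}=\pr\kappa G+t,\quad\pr{F_0}D=\pr G{\phi^*D}.\]
In particular $G$ is not of type (N).

If $G$ is of type (E), then $u=t^2$ and $t\in u\KZ$. So $t=u=1$, $c=b$ and $\pr\kappa G=1$, and we take $F=F_0$.

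If $G$ is of type (C), then $2/t\in\KZ$ and $\pr{F_0}D\in(t^2/2)\KZ$. We take $F=(2/t)F_0$.
\end{proof}

\begin{proposition}\label{nine}
If $X$ is admissible and not a scroll, then $\rho(X)\le9$.
\end{proposition}

\begin{proof}
We may assume $\rho(X)\ge3$. By Theorem~\ref{contr} and Lemma~\ref{down}, every model $X_0$ of $X$ starts a chain
\[X_0\stackrel{\phi_0}{\lra}X_1\stackrel{\phi_1}{\lra}\cdots\stackrel{\phi_{m-1}}{\lra}X_m\lra W.\]
Here each $X_i$ is admissible, $\phi_i$ is a blowup of weight $b_i$, and the last map is an elementary contraction of fiber type. No $X_i$ is a scroll by Lemma~\ref{up}, so $\rho(X_m)\le2$. Choose the model and the chain with $\rho(X_m)$ minimal.

Every point of the exceptional divisor of $\phi_{i+1}$ lies on a rational curve of $L$-degree $\lambda_{b_{i+1}}$. If the center of $\phi_i$ lies on this divisor, then $b_i=b_{i+1}$ by Lemma~\ref{down}(3). Otherwise the two blowups can be interchanged. We may thus assume $b_0\ge\dots\ge b_{m-1}$.

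Put $j=\rho(X)-2$, $Z=X_j$ and $b=b_{j-1}$. Then $\rho(Z)=2$, and \eqref{vol} gives $0<L_X^n\le L_Z^n-jv_b$. It is therefore enough to prove
\begin{equation}\label{eight}
L_Z^n\le8v_b.
\end{equation}

The effective cone of $Z$ is spanned by two prime divisors $G_1$ and $G_2$, neither of them big, and $L_Z$ lies in its interior. If $G_i$ is of type (N), it defines an elementary contraction of fiber type on a model of $Z$. The target is a curve, since $Z$ is not a scroll. By Lemmas~\ref{down}(2) and~\ref{fiber}, the ray of $G_i$ then contains a divisor $F$ as in Lemma~\ref{fiber}.

If $j<m$, we take for $G_1$ the exceptional divisor of $\phi_j$, which has weight $\le b$. If $j=m$, neither $G_i$ is of type (E), by Lemma~\ref{down}(2) and the minimality of $\rho(X_m)$. The $G_i$ are not both of type (C), since $L_Z^n>0$. So the following three cases cover all possibilities. In each of them we write $d=\pr\kappa\kappa$.

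\vspace{0.2cm}

1.) \emph{One of the $G_i$ is of type} (N). Normalize with weight $b$. Write $\kappa=\alpha F+\beta G$ with $\alpha,\beta>0$, where $G$ is the other divisor. If that one is also of type (N), we replace it by the divisor given by Lemma~\ref{fiber}. Put $x=\pr FG\in\KZ$. Then $\beta x=2$, so $x\ge1$ and $\beta\le2$.

If $G$ is of type (N), then also $\alpha\le2$, and $d=2\alpha+2\beta\le8$.

If $G$ is of type (C), then $\alpha x+\beta\pr GG=0$. So $2\beta/\alpha$ is a positive integer, and $d=2\alpha\le4\beta\le8$.

If $G$ is of type (E), its weight is at most $b$, so $r\le1$. We have $x=tu$ with $t\in\KZ_{>0}$. The equation $\pr\kappa G=ru$ reads $\alpha t=r+\beta$. Hence
\[d=2\alpha+\beta ru=(4r+2\beta)/t\le8.\]

\vspace{0.2cm}

2.) \emph{$G_1$ is of type} (E) \emph{with weight $b'\le b$, and $G_2$ is of type} (C). Normalize with weight $b'$, and write $G_2\equiv\alpha\kappa-\beta G_1$ with $\alpha,\beta>0$. Then $\beta=\alpha d$, the number $t=\pr{G_1}{G_2}=\alpha+\beta$ is a positive integer, and $\pr{G_2}{G_2}=-\beta t$. By (C), $s=2/\beta$ is an integer. So $s\alpha=st-2$ is a positive integer, and $d=2/(st-2)\le2$.

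\vspace{0.2cm}

3.) \emph{$G_1$ and $G_2$ are of type} (E), \emph{with weights $b'\le b$ and $c$.} Normalize with weight $b'$, and let $u,r$ be the constants of $G_2$. We have $\pr{G_1}{G_2}=t=t'u$ with $t,t'\in\KZ$. Writing $\kappa=\alpha G_1+\beta G_2$ with $\alpha,\beta>0$, we get
\[\beta t-\alpha=1,\qquad\alpha t'-\beta=r.\]
Hence $t,t'>0$ and $\alpha(tt'-1)=1+rt$. So $tt'\ge2$, and
\[d=\alpha+\beta ru=\frac{1+2rt+r^2u}{tt'-1}.\]

If $c\le b'$, then $r\le1$, $r^2u=v_c/v_{b'}\le1$ and $u\ge1$. So $t\ge t'$, whence $t\ge2$ and $d\le(2+2t)/(t-1)\le6$.

If $c>b'$, then $r>1$ and $u<1$, so $t'\ge t+1$. The equation $t=t'u$ reads $t(a_{b'}c)^{n-2}=t'(a_cb')^{n-2}$. Since $a_c$ and $c$ are coprime, $a_c^{n-2}$ divides $t\,a_{b'}^{n-2}$. Thus $t\ge r^{n-2}\ge r$, and $d\le(1+3t^2)/(t^2+t-1)\le4$.

\vspace{0.2cm}

Since $v_{b'}\le v_b$, this proves \eqref{eight} in all cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, almost Fano case]
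By \cite[Corollary 1.4.3]{BCHM} there is a projective crepant birational morphism $X'\to X$ with $X'$ $\KQ$-factorial and terminal. Then $X'$ is admissible. We have $\rho(X)\le\rho(X')$, with equality only if $X'=X$. Propositions~\ref{scroll} and~\ref{nine} give the bound and the description of the case $\rho(X)=10$. Conversely, the bundles in the statement have Picard number $10$, and flops preserve it.
\end{proof}

\begin{example}\label{ex}
Let $T$ be a smooth almost Fano variety of dimension $k<n$, and put
\[X=\PN\bigl(\sO_T^{\oplus(n-k)}\oplus\sO_T(-K_T)\bigr).\]
Then $-K_X=(n-k+1)\xi$, where the tautological class $\xi$ is nef and big. So $\iota_X=n-k+1$ and $\rho(X)=\rho(T)+1$. A del Pezzo surface of degree $1$ gives $\iota_X=n-1$ and $\rho(X)=10$.

By the classification of reflexive polytopes, there is a smooth toric almost Fano threefold $T$ with $\rho(T)=35$ (see the introduction of \cite{CJR}). It has $\iota_T=1$. For $n\ge4$ it gives $\iota_X=n-2$ and $\rho(X)=36$.
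\end{example}

\begin{example}
Theorem~\ref{main} covers non-Gorenstein varieties in every dimension. A general sextic $X\subset\PN(1,1,2^{n-1},3)$, which appears in \cite{Sa}, has singularities of transversal type $\frac12(1,1,1)$. Here $-K_X=\sO(2n-3)$ and $\sO(2)$ is Cartier, so $\iota_X\ge n-\frac32$.
\end{example}

\section{Fano varieties with canonical singularities}

\noindent For an admissible variety $X$, let $Y_X$ be its anticanonical model. Then $\rho(X)-\rho(Y_X)$ is the dimension of the span of the $L_X$-trivial curves.

\begin{lemma}\label{anti}
If $X\to Z$ is a blowup of weight $b$ between admissible varieties, then $\rho(Y_X)\le\max\{2,\rho(Y_Z)\}$.
\end{lemma}

\begin{proof}
The $L_Z$-trivial curves lift to $L_X$-trivial curves disjoint from the exceptional divisor $E$. If some $L_X$-trivial curve meets $E$, then it has positive intersection with $E$, so it is not in the span of these lifts. In this case $\rho(Y_X)\le\rho(Y_Z)$.

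Otherwise take an extremal ray on which $E$ is positive. It is $K_X$-negative. Its contraction $X\to W$ is finite on $E$, so the fibers have dimension at most one. By Theorem~\ref{contr}, $n=3$ and $W$ is a surface. Then $E\to W$ is surjective, so $\rho(W)=1$ and $\rho(X)=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, Fano case]
Let $Y$ be a canonical Fano $n$-fold with $\iota_Y>n-2$ and $\rho(Y)\ge3$. Write $Y=Y_X$ with $X$ admissible. Perform flops and blowdowns until we reach an admissible variety $Z$, no model of which has a birational elementary contraction. By Lemma~\ref{anti}, $\rho(Y_Z)\ge3$. So $Z$ is a $\PN_{n-2}$-bundle over a smooth rational surface $S$.

If $S$ contained a $(-1)$-curve, its preimage $G$ would satisfy $q(G,G)<0$ and $q(L,G)=(n-1)^{n-1}>0$. By Lemma~\ref{types} it would be of type (E), contrary to the choice of $Z$. Thus $S$ is minimal. It follows that $\rho(Z)=\rho(Y_Z)=3$, so $Z$ is Fano and $S$ is ruled.

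Applying \eqref{section} to a fiber of the ruling gives $\iota_Z\le2$, so $n=3$. By Lemma~\ref{up}, $X$ has a smooth model, so $Y$ is Gorenstein. The main theorem of \cite{CJR} now gives $Y\simeq\PN_1\times\PN_1\times\PN_1$.
\end{proof}

\section{The log terminal case}

\begin{proof}[Proof of Proposition~\ref{klt}]
(1) Suppose that $X$ is not canonical. Then neither is its anticanonical model $Y$, and $\iota_Y=\iota_X$. Let $\mu\colon Y'\to Y$ be a terminal model, and write $K_{Y'}+\Delta=\mu^*K_Y$. The divisor $\Delta$ is exceptional, effective and nonzero.

So $K_{Y'}-\mu^*K_Y$ is not nef, and it is negative on some $K_{Y'}$-negative extremal ray. No curve in this ray is contracted by $\mu$, so its length exceeds $\iota_Y\ge n-1$. As $\rho(Y')\ge2$, Theorem~\ref{length} and Lemmas~\ref{birat} and~\ref{bundle} show that $Y'$ is a $\PN_{n-1}$-bundle over a curve. This curve is $\PN_1$, by rational connectedness.

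Since $\mu$ contracts a divisor $E$, we get $Y\simeq\PN(1,1,b,\dots,b)$ and $\Delta=(1-\frac2b)E$, with $b\ge3$. Both $Y'$ and $E$ are smooth, so every other exceptional divisor over $Y$ has positive discrepancy. As $Y$ is $\KQ$-factorial, the crepant morphism $X\to Y$ is an isomorphism. The bound on $\rho(X)$ now follows from Theorem~\ref{main}.

\vspace{0.2cm}

(2) Let $s\ge2$. The primitive vectors $(j,j^2-1)$, $|j|\le s$, are the vertices of a convex polygon containing the origin in its interior. They define a toric del Pezzo surface $S$ with $\rho(S)=2s-1$. Choose $k>0$ such that $M=-kK_S$ is very ample, and put
\[P=\PN\bigl(\sO_S^{\oplus(n-2)}\oplus\sO_S(M)\bigr).\]
The tautological class $\xi$ defines a birational contraction onto a toric variety $Y$, with exceptional divisor $E\sim\xi-M$. We have
\[-K_P\sim_{\KQ}\bigl(n-2+\tfrac1k\bigr)\xi+\bigl(1-\tfrac1k\bigr)E.\]
So $-K_Y\sim_{\KQ}(n-2+\frac1k)H$ for an ample Cartier divisor $H$. A small projective toric $\KQ$-factorialization $X$ of $Y$ is log terminal and almost Fano. It has $\iota_X\ge n-2+\frac1k$ and $\rho(X)=\rho(P)-1=2s-1$.
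\end{proof}

\end{document}
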